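\documentclass{amsart}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\extd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\tens}{\otimes}
\newcommand{\tM}{\mathbin{\bar\otimes}}
\newcommand{\tP}{\otimes_P}
\newcommand{\hn}{\hat\nabla}
\renewcommand{\qedsymbol}{$\diamond$}

\begin{document}

\title[Levi-Civita connection on the standard $q$-sphere]{\rm\large
THE LEVI-CIVITA CONNECTION OF THE STANDARD $q$-SPHERE FROM THE
SECOND DERIVATIVES OF ITS COORDINATES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short elementary proof of Majid's theorem that
the $q$-monopole induces a torsion free and cotorsion free connection on
$\C_q[S^2]$, including his explicit formula for it. We differentiate the
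coordinates twice on the frame bundle, where the modules are free, and then
differentiate one linear relation among their differentials. This gives a
single identity for the metric, from which the framing, the descent to the
sphere and the symmetry of the metric all follow. The proof uses only the
defining relations of $\C_q[SL_2]$ and its 3-d calculus, and holds for every
$q\ne0$. We also recover full metric compatibility as a bimodule connection.
\end{abstract}

\maketitle

\section{Introduction}

The standard $q$-sphere $\C_q[S^2]$ of \cite{Pod}, with coordinates
$b_-,b_0,b_+$, is the base of the $q$-monopole bundle of \cite{BrzMa}. Majid
\cite{Ma:sph} treated this bundle as a frame bundle in the sense of
\cite{Ma:rie}. His main result \cite[Theorem~5.1]{Ma:sph} says that the
covariant derivative which the monopole then induces on 1-forms is
\[ \nabla\extd b_\pm=[2]_q b_\pm\, g,\qquad
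\nabla\extd b_0=(1+[2]_qb_0)\,g,\qquad [2]_q=q+q^{-1},\]
where $g$ is the round quantum metric, and that its torsion and cotorsion
vanish. Our purpose is to prove this directly from the definitions.

The original proof comes at the end of a long preparation. It needs a general
framing theorem for quantum homogeneous spaces, the bimodule relations of the
holomorphic and antiholomorphic calculi, and a calculation with these to show
that two of the four components of $g$ vanish
\cite[Theorems~2.1, 3.1, Corollary~3.3, Proposition~4.2]{Ma:sph}. Several other
routes have been found since. Beggs and Majid recovered $\nabla$ from an
analysis of bimodule connections on $\C_q[SU_2]$ in \cite{BegMa:star}, and
from a Chern construction in \cite{BegMa:chern}; their monograph is
\cite{BegMa:book}. Matassa \cite{Mat} extended the theorem to quantum
projective spaces, with explicit formulae obtained from braiding identities in
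the Heckenberger--Kolb calculus. For irreducible quantum flag manifolds,
vanishing torsion \cite{DKOSS} and metric compatibility \cite{BGKO} follow
from representation theory once Takeuchi's equivalence and the structure of
the calculus are in place, but those arguments do not supply the formula for
$\nabla\extd b_i$. Mesland and Rennie \cite{MesRen}, working with a spectral
triple, construct the Levi-Civita connection as the Grassmann connection of an
exact frame, using the orthogonality relations for matrix elements of
corepresentations. These works have wider aims than ours, such as uniqueness
or higher rank.

For the theorem itself, all of this machinery can be replaced by a classical
observation. Suppose that the coordinates of the unit sphere are known to obey
$\nabla\extd x_i=-x_ih$ for some tensor $h$ independent of $i$. Applying
$\nabla$ to $\sum x_i\extd x_i=0$ then gives $h=\sum\extd x_i\tens\extd x_i$,
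so that $h$ is the metric, and one never has to expand the latter in
components. We run this argument on the total space of the $q$-monopole
bundle. There it makes sense before anything is known about the cotangent
bundle of the base, and it shows that the pull-back of $g$ is
\[ e^-\tens e^++q^2e^+\tens e^-,\]
where $e^\pm$ are the invariant horizontal forms. Comparing coefficients in
either tensor factor now expresses $e^\pm$ through the $\extd b_i$, which
proves the framing and lets us descend to the sphere. Taking the wedge product
gives a defining relation of the calculus, which proves that the torsion is
zero. We therefore compute the connection first and obtain the preparatory
results from it. The only calculations with commutation relations are the
short displays in Lemmas~\ref{hess} and~\ref{normal} and the sphere relations
(\ref{sphere}). We need no bimodule relations among the $\extd b_i$, no
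Hopf--Galois theory or faithful flatness, no representation theory and no
$*$-structure.

Several ingredients are not new. Calculating with graded horizontal forms
goes back to \cite{BrzMa,Ma:sph}. The work closest to ours in this respect is
\cite{BegMa:chern}, where the metric is also expressed through $e^\pm$ (see too
\cite{BegMa:book}). The relations in Lemma~\ref{normal} are stated in
\cite{Ma:sph}, and the last step of our proof, which passes from the formula
for $\nabla$ to its torsion and cotorsion, follows that paper. The use of the
three $\extd b_i$ as part of a dual basis is close to
\cite[Corollary~5.2]{Ma:sph} and \cite{MesRen}. A different noncommutative use
of hypersurface geometry, starting from an ambient connection, is in
\cite{NguSch}. Our contribution is to derive the metric identity by
differentiation and to use it in place of the structure theory.

Section~2 contains the calculations on the frame bundle, and Section~3 the
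descent and the theorem (Theorem~\ref{main}). The appendix, which is not
needed for the theorem, shows that the stronger metric compatibility of the
later literature follows in a few more lines.

\subsection*{Preliminaries}

We collect the definitions that enter the statement, in the conventions of
\cite{Ma:sph}. Let $q\in\C$ be nonzero. We never divide by any scalar other
than $q$, so roots of unity are allowed, as is any other ground field. The
algebra $P=\C_q[SL_2]$ has generators $a,b,c,d$ and relations
\[ ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad cb=bc,\]
\[ ad=1+q^{-1}bc,\qquad da=1+qbc.\]
It is $\Z$-graded, with $a,c$ of degree $1$ and $b,d$ of degree $-1$. This
grading is the coaction of the structure group $\C[t,t^{-1}]$, and `degree'
will always refer to it. We write $X_m$ for the degree $m$ part of a graded
space $X$. The $q$-sphere is $M=\C_q[S^2]=P_0$, with coordinates
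$b_-=ab$, $b_0=bc$, $b_+=cd$. Since $b_+b_-=c(da)b$ and $q^2b_-b_+=(ad)bc$,
we have
\begin{equation}\label{sphere}
b_+b_-=b_0(1+qb_0),\qquad q^2b_-b_+=b_0(1+q^{-1}b_0).
\end{equation}
The role of the normal vector will be played by
\begin{equation}\label{n}
n_\pm=[2]_qb_\pm,\qquad n_0=1+[2]_qb_0=ad+qbc=da+q^{-1}bc.
\end{equation}

The 3-d calculus $\Omega^1(P)$ of Woronowicz \cite{Wor} is the free left
$P$-module on left-invariant forms $e^+,e^-,e^0$, of degrees $2,-2,0$, with
\begin{equation}\label{comm}
e^\pm f=q^mfe^\pm,\qquad e^0f=q^{2m}fe^0,\qquad f\in P_m,
\end{equation}
\[ \extd a=ae^0+qbe^+,\quad \extd b=ae^--q^{-2}be^0,\quad
\extd c=ce^0+qde^+,\quad \extd d=ce^--q^{-2}de^0.\]
Of the defining relations of its exterior algebra we need only
\begin{equation}\label{wedge}
e^-\wedge e^++q^2e^+\wedge e^-=0.
\end{equation}
The calculus on the sphere is the differential subalgebra generated by $M$.
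In particular its 1-forms are $\Omega^1=M\extd M\subset\Omega^1(P)$. With
$\tM$ denoting the tensor product over $M$, the metric is
\begin{equation}\label{g}
g=q^2\extd b_-\tM\extd b_++\extd b_+\tM\extd b_--[2]_q\extd b_0\tM\extd b_0.
\end{equation}
A covariant derivative is a linear map $\nabla:\Omega^1\to\Omega^1\tM\Omega^1$
with $\nabla(f\xi)=\extd f\tM\xi+f\nabla\xi$ for $f\in M$. Its torsion and
cotorsion are
\[ {\rm Tor}=\wedge\circ\nabla-\extd,\qquad
{\rm CoTor}=(\extd\tM\id-\id\wedge\nabla)g.\]
When ${\rm Tor}=0$, the latter is the expression
$(\nabla\wedge\id-\id\wedge\nabla)g$ of \cite{Ma:sph}.

The $q$-monopole is the connection form $\omega(t^m)=[m;q^2]e^0$, where
$[m;q^2]$ is the Laurent polynomial $(1-q^{2m})/(1-q^2)$. Its horizontal
derivative is
\[ Df=\extd f-f\omega(t^m),\qquad f\in P_m.\]
Finally, the frame data are a vector space $V$ with basis $v_\pm$ of degrees
$\pm2$ and the soldering form $\theta(v_\pm)=e^\pm$. Put $\CE=(P\tens V)_0$
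and $s_\theta(f\tens v)=f\theta(v)$. The \emph{induced covariant derivative} is
\begin{equation}\label{induced}
\nabla=(\id\tM s_\theta)\circ(D\tens\id)\circ s_\theta^{-1}.
\end{equation}
For this to make sense, $s_\theta$ must be an isomorphism $\CE\to\Omega^1$ (the
framing property), and the values of $D\tens\id$ on $\CE$ must be identified
with elements of $\Omega^1\tM\CE$. We prove both facts below.

\section{Second derivatives and the metric on the frame bundle}

Let $H=Pe^+\oplus Pe^-$. By (\ref{comm}) this is a graded $P$-bimodule with
basis $e^\pm$ on either side. The map $f\mapsto f\omega(t^m)$, $f\in P_m$, is a
derivation of $P$, by (\ref{comm}) and
$q^{2k}[m;q^2]+[k;q^2]=[m+k;q^2]$. Hence $D$ is a derivation. If $(x,x')$ is
either of the rows $(a,b)$, $(c,d)$, then
\begin{equation}\label{D}
Dx=qx'e^+,\qquad Dx'=xe^-.
\end{equation}
It follows that $D$ maps $P$ to $H$ and preserves degree. It equals $\extd$ on
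$M$, so $\Omega^1\subseteq H_0$ and there is a natural map
\[ j:\Omega^1\tM\Omega^1\to H\tP H,\qquad \xi\tM\eta\mapsto\xi\tP\eta.\]
As $H$ is free, we may define $\hn:H\to H\tP H$ by differentiating coefficients,
\[ \hn(fe^\pm)=Df\tP e^\pm.\]
Then $\hn(f\xi)=Df\tP\xi+f\hn\xi$ for all $f\in P$ and $\xi\in H$. We set
\[ \hat g=e^-\tP e^++q^2e^+\tP e^-.\]

\begin{lemma}\label{hess} $\hn\extd b_i=n_i\,\hat g$ for $i=-,0,+$.
\end{lemma}
\begin{proof} Let $(x,x')$ and $(y,y')$ be any two rows, possibly equal. By
(\ref{D}) and (\ref{comm}),
\begin{align}
\extd(xy')&=qx'e^+y'+xye^-=x'y'e^++xye^-,\label{db}\\
D(x'y')&=xe^-y'+x'ye^-=(x'y+q^{-1}xy')\,e^-,\nonumber\\
D(xy)&=qx'e^+y+qxy'e^+=(x'y+q^{-1}xy')\,q^2e^+.\nonumber
\end{align}
Hence $\hn\extd(xy')=(x'y+q^{-1}xy')\hat g$. For $xy'=ab,\ cb,\ cd$ the
coefficient is respectively $ba+q^{-1}ab=n_-$, $da+q^{-1}cb=n_0$ and
$dc+q^{-1}cd=n_+$.
\end{proof}

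Next we need the analogue of $\sum x_i\extd x_i=0$, in its left and right
versions.

\begin{lemma}\label{normal} The following 1-forms are both zero:
\[ L=q^2b_-\extd b_++b_+\extd b_--n_0\extd b_0,\qquad
R=q^2(\extd b_-)b_++(\extd b_+)b_--(\extd b_0)n_0.\]
\end{lemma}
\begin{proof} By (\ref{db}), the coefficients of $e^+$ and $e^-$ in
$q^2b_-\extd b_++b_+\extd b_-$ are
\[ q^2ab\cdot d^2+cd\cdot b^2=(ad+qbc)\cdot db,\qquad
q^2ab\cdot c^2+cd\cdot a^2=(q^{-1}bc+da)\cdot ca,\]
where each monomial has just been reordered. By (\ref{n}) these are the
coefficients of $n_0\extd b_0=n_0(db\,e^++ca\,e^-)$, so $L=0$. Adding the two
relations (\ref{sphere}) gives
\begin{equation}\label{quadric}
q^2b_-b_++b_+b_-=2b_0+[2]_qb_0^2,
\end{equation}
and applying $\extd$ to this gives $L+R=0$.
\end{proof}

\begin{propos}\label{key} $j(g)=\hat g$. In particular, $\wedge(g)=0$.
\end{propos}
\begin{proof} Apply $\hn$ to $L=0$. The derivatives of the coefficients give
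$j(g)$, so by Lemma~\ref{hess},
\[ 0=j(g)+\big([2]_q(q^2b_-b_++b_+b_-)-n_0^2\big)\hat g.\]
By (\ref{quadric}) the bracket is $[2]_q(2b_0+[2]_qb_0^2)-(1+[2]_qb_0)^2=-1$.
The wedge product factors through $j$, and $\wedge(\hat g)=0$ is
(\ref{wedge}).
\end{proof}

\section{Framing and Levi-Civita connection on the $q$-sphere}

We now use Proposition~\ref{key} to return to the base. It equates a tensor
built from the $\extd b_i$ with a nondegenerate one built from the $e^\pm$,
and so forces the $\extd b_i$ to generate $H$.

\begin{corol}\label{descent} $\Omega^1=H_0=\sum_iM\extd b_i$. Moreover, for
any graded left $P$-module $X$, the natural map
$j_X:\Omega^1\tM X_0\to(H\tP X)_0$ is bijective.
\end{corol}
\begin{proof} Write Proposition~\ref{key} as
\[ \sum_i\extd b_i\tP\eta_i=e^-\tP e^++q^2e^+\tP e^-,\qquad
(\eta_-,\eta_0,\eta_+)=(q^2\extd b_+,\,-[2]_q\extd b_0,\,\extd b_-).\]
Expand each $\extd b_i$ in the right basis $e^\pm$, move the coefficients
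across $\tP$ and compare second factors. This gives
$e^\pm\in\sum_iP\eta_i$, so that $H=\sum_iP\extd b_i$. The $\extd b_i$ have
degree zero, hence $H_0=\sum_iM\extd b_i\subseteq\Omega^1\subseteq H_0$.

Now expand instead $\eta_i=\eta_i^+e^++\eta_i^-e^-$, with
$\eta_i^\pm\in P_{\mp2}$, and compare first factors. This gives
$e^-=\sum_i(\extd b_i)\eta_i^+$ and $q^2e^+=\sum_i(\extd b_i)\eta_i^-$. The
right $P$-module maps $\phi_i:H\to P$ defined by $\phi_i(e^-)=\eta_i^+$ and
$\phi_i(e^+)=q^{-2}\eta_i^-$ therefore preserve degree and obey
$\xi=\sum_i(\extd b_i)\phi_i(\xi)$ for all $\xi\in H$. Each
$\xi\tP x\mapsto\phi_i(\xi)x$ is a well-defined degree preserving map
$H\tP X\to X$, so we may define
\[ \kappa:(H\tP X)_0\to\Omega^1\tM X_0,\qquad
\kappa(\xi\tP x)=\sum_i\extd b_i\tM\phi_i(\xi)x.\]
Moving $\phi_i(\xi)$ across $\tP$ shows that $j_X\kappa=\id$. If
$\xi\in\Omega^1$ then $\phi_i(\xi)\in M$ can be moved across $\tM$, so that
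$\kappa j_X=\id$ as well.
\end{proof}

\begin{theorem}[{Majid \cite[Theorem~5.1]{Ma:sph}}]\label{main} For every
$q\ne0$, the $q$-monopole induces by (\ref{induced}) a covariant derivative on
the 1-forms of $\C_q[S^2]$. It is given by
\[ \nabla\extd b_\pm=[2]_qb_\pm\,g,\qquad\nabla\extd b_0=(1+[2]_qb_0)\,g,\]
and it has zero torsion and zero cotorsion.
\end{theorem}
\begin{proof} The map $s_\theta:P\tens V\to H$ takes a basis to a basis, so it
is an isomorphism of graded left $P$-modules. By Corollary~\ref{descent} it
restricts in degree zero to an isomorphism $\CE\to\Omega^1$. The same
corollary with $X=P\tens V$ identifies $\Omega^1\tM\CE$ with $(H\tens V)_0$,
which contains $(D\tens\id)\CE$. Thus (\ref{induced}) is defined. Since
$s_\theta$ turns $D\tens\id$ into $\hn$, it says exactly that
\[ j\circ\nabla=\hn|_{\Omega^1}.\]
Here $j$ is injective, by Corollary~\ref{descent} with $X=H$. So $\nabla$
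inherits the Leibniz rule from $\hn$, and Lemma~\ref{hess} with
Proposition~\ref{key} gives $\nabla\extd b_i=n_ig$, as stated.

It follows that ${\rm Tor}(\extd b_i)=n_i\,{\wedge}(g)=0$. The torsion is left
$M$-linear by the Leibniz rules for $\nabla$ and $\extd$, and the $\extd b_i$
generate $\Omega^1$, so ${\rm Tor}=0$. Finally, the first factors in (\ref{g})
are closed, so that
\[ -{\rm CoTor}=\big(q^2(\extd b_-)n_++(\extd b_+)n_-
-[2]_q(\extd b_0)n_0\big)\wedge g=[2]_q\,R\wedge g=0\]
by Lemma~\ref{normal}, where the wedge is taken with the first factor of $g$.
\end{proof}

The finer statements in \cite{Ma:sph} can be read off at the same time. The
equality $\Omega^1=H_0=P_{-2}e^+\oplus P_2e^-$ is the decomposition
$\Omega^{1,0}\oplus\Omega^{0,1}$, and the form of $\hat g$ shows that $g$ has
only mixed components, $g=g_{-+}+g_{+-}$. Writing $\extd=\partial+\bar\partial$
accordingly, the last two displayed lines in the proof of Lemma~\ref{hess} say
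that $\nabla\partial b_i=n_ig_{-+}$ and $\nabla\bar\partial b_i=n_ig_{+-}$.

We specified $(V,\theta)$ by their explicit values, whereas in \cite{Ma:sph}
they are first introduced through the Hopf algebra structure
$(\Delta,\epsilon,S)$ of $P$. It is quick to see that the two descriptions
agree. There $\theta(v)=Sv_{(1)}\extd v_{(2)}$, and $V$ is the quotient of
$M\cap\ker\epsilon$ by the kernel of this map. If $\extd v=\sum_kf_ke^k$, then
left invariance of the $e^k$ gives $\theta(v)=\sum_k\epsilon(f_k)e^k$. As
$\extd M\subseteq H$, the image lies in the span of $e^\pm$, and (\ref{db})
gives $\theta(b_\pm)=e^\pm$. So the classes $v_\pm$ of $b_\pm$ are a basis of
$V$. The coaction on $V$ is $v\mapsto v_{(2)}\tens S\pi(v_{(1)})$, where $\pi$
sends $a,b,c,d$ to $t,0,0,t^{-1}$. Since
$(\pi\tens\id)\Delta b_\pm=t^{\mp2}\tens b_\pm$, the degree of $v_\pm$ is
$\pm2$.

\appendix
\section{Metric compatibility as a bimodule connection}

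Later work \cite{BegMa:book,Mat,BGKO} strengthens zero cotorsion to a condition
$\nabla g=0$, in which a generalised braiding $\sigma$ is used to extend
$\nabla$ to tensor products. This known property of the $q$-sphere also follows
from the fact that $\hat g$ has constant coefficients.

\begin{propos} There is a bimodule automorphism $\sigma$ of
$\Omega^1\tM\Omega^1$ such that, for all $\xi\in\Omega^1$ and $f\in M$,
\[ \nabla(\xi f)=(\nabla\xi)f+\sigma(\xi\tM\extd f),\qquad
\big(\nabla\tM\id+(\sigma\tM\id)(\id\tM\nabla)\big)g=0.\]
\end{propos}
\begin{proof} Define a left $P$-linear automorphism of $H\tP H$ by
\[ \sigma(e^\alpha\tP e^\pm)=q^{\pm2}e^\pm\tP e^\alpha,\qquad\alpha\in\{+,-\}.\]
It preserves degree. It is also right $P$-linear, since all four basis tensors
commute past $P_m$ with the same factor $q^{2m}$. For $f\in P_m$ write
$Df=f_+e^++f_-e^-$, with $f_\pm\in P_{m\mp2}$. Then
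\[ \sigma(e^\alpha\tP Df)=\sum_\pm q^{m\mp2}f_\pm\,\sigma(e^\alpha\tP e^\pm)
=q^mDf\tP e^\alpha=\hn(e^\alpha f).\]
Together with the left Leibniz rule this gives
$\hn(\xi f)=(\hn\xi)f+\sigma(\xi\tP Df)$ for all $\xi\in H$ and $f\in P$.
Consequently $\hn\tens\id+(\sigma\tens\id)(\id\tens\hn)$ is well-defined on
$H\tP H$. It annihilates $\hat g$ because $\hn e^\pm=0$. We now restrict to
degree zero and use Corollary~\ref{descent} with $X=H$ and $X=H\tP H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BegMa:star} E.J. Beggs and S. Majid, $*$-Compatible connections in
noncommutative Riemannian geometry, J. Geom. Phys. 61 (2011) 95--124;
arXiv:0904.0539.

\bibitem{BegMa:chern} E.J. Beggs and S. Majid, Spectral triples from bimodule
connections and Chern connections, J. Noncommut. Geom. 11 (2017) 669--701;
arXiv:1508.04808.

\bibitem{BegMa:book} E.J. Beggs and S. Majid, {\em Quantum Riemannian
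Geometry}, Grundlehren der mathematischen Wissenschaften 355, Springer, 2020.

\bibitem{BGKO} J. Bhowmick, B. Ghosh, A.O. Krutov and R. \'O Buachalla,
Levi-Civita connection on the irreducible quantum flag manifolds,
arXiv:2411.03102.

\bibitem{BrzMa} T. Brzezi\'nski and S. Majid, Quantum group gauge theory on
quantum spaces, Commun. Math. Phys. 157 (1993) 591--638.

\bibitem{DKOSS} F. D\'iaz Garc\'ia, A. Krutov, R. \'O Buachalla, P. Somberg and
K.R. Strung, Holomorphic relative Hopf modules over the irreducible quantum
flag manifolds, arXiv:2005.09652.

\bibitem{Ma:rie} S. Majid, Quantum and braided group Riemannian geometry,
J. Geom. Phys. 30 (1999) 113--146; arXiv:q-alg/9709025.

\bibitem{Ma:sph} S. Majid, Noncommutative Riemannian and spin geometry of the
standard $q$-sphere, Commun. Math. Phys. 256 (2005) 255--285;
arXiv:math/0307351.

\bibitem{Mat} M. Matassa, Fubini-Study metrics and Levi-Civita connections on
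quantum projective spaces, arXiv:2010.03291.

\bibitem{MesRen} B. Mesland and A. Rennie, Curvature and Weitzenbock formula
for the Podle\'s quantum sphere, arXiv:2406.18483.

\bibitem{NguSch} H. Nguyen and A. Schenkel, Dirac operators on noncommutative
hypersurfaces, arXiv:2004.07272.

\bibitem{Pod} P. Podle\'s, Quantum spheres, Lett. Math. Phys. 14 (1987)
193--202.

\bibitem{Wor} S.L. Woronowicz, Twisted $SU(2)$ group. An example of a
non-commutative differential calculus, Publ. RIMS Kyoto Univ. 23 (1987)
117--181.

\end{thebibliography}

\end{document}
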